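\documentclass[letterpaper,10pt,conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\usepackage[lined,linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\Set}[1]{\{#1\}}
\newcommand{\Pat}{\mathcal{P}}
\newcommand{\Q}[2]{\mathcal{Q}_{#1,#2}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\RCO}{R_{\mathrm{CO}}}
\newcommand{\SFM}{\mathrm{SFM}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\alphaU}{\underline{\alpha}}

\title{Solving Communication for Omniscience and Successive Omniscience
by One Minimum-Norm Base per User}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In communication for omniscience (CO), the users in a set $V$ broadcast until
each of them knows what all of them have observed. Ding, Sadeghi and
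Rakotoarivelo showed that the minimum sum-rate, and the whole principal sequence
of partitions, can be found in $O(|V|\cdot\SFM(|V|))$ time, where $\SFM$ is the
cost of submodular function minimization. We give a simpler proof. We construct a
rate vector whose entries all increase with the sum-rate estimate $\alpha$ and
which has only $O(|V|)$ changes of slope in total. With one auxiliary element for
each change of slope, adding a user for all $\alpha$ at once becomes a single
weighted minimum-norm base problem. No search for critical points is needed, and
the running time of that standard problem is the only algorithmic result we
assume.

The same construction yields the strict strong map property and the theorem on
successive omniscience (SO) of the same authors: a complementary subset comes with
an optimal local rate vector at no further cost.
\end{abstract}

\section{Introduction}

Suppose that each user in a finite set $V$ holds one component of a discrete
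memoryless source and may broadcast to the others without noise. The problem of
\emph{communication for omniscience} (CO) \cite{CN04} asks for the least total
rate at which everyone can learn every component.

This rate is a critical point of the principal sequence of partitions (PSP)
\cite{Nar91} of the entropy function, and it can be found by $O(|V|^2)$ calls of
submodular function minimization (SFM) \cite{Chan15,Ding18}. Ding, Sadeghi and
Rakotoarivelo \cite{DSR19,PartI} lowered the cost to $O(|V|\cdot\SFM(|V|))$. They
run the coordinate saturation algorithm of \cite{Ding18} for all values of a
parameter $\alpha$, prove a strong map property, and locate the critical points by
a recursive search implemented with parametric SFM. For graph cuts, Kolmogorov
\cite{Kol10} had obtained the PSP from $|V|$ parametric flows by keeping a vector
that is monotone in the parameter. His method is adapted in \cite{CAZflow} and
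extended to all submodular functions in \cite{PartI}. In each of these approaches,
adding a user is a problem that depends piecewise linearly on $\alpha$, and its
breakpoints must be searched for. The method of \cite{CAZagg} needs only ordinary
minimum-norm bases, but quadratically many of them.

In \emph{successive omniscience} (SO) \cite{ChanSO}, a subset of the users attains
omniscience first. The subset is \emph{complementary} if this does not raise the
overall sum-rate. It is shown in \cite[Theorem~2]{DSR19} that the computation above
also supplies such subsets with optimal local rates.

The purpose of this paper is to prove these results more simply. We let the rates
grow with $\alpha$ and merge users whenever a constraint becomes tight. One use of
submodularity shows that this process traces out the PSP. We choose the speeds of
growth so that they are all positive and change only $O(|V|)$ times. Each change
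can then be absorbed into one auxiliary element, after which $\alpha$ appears
linearly. The PSP thus reduces to $|V|-1$ ordinary minimum-norm base problems. The
result on SO follows in a few lines.

Several ingredients are borrowed. Growing rates, and treating a locally omniscient
group as one user, is the principle of the protocol of Tyagi and Watanabe
\cite{TW17}. Adding users one at a time is as in \cite{Nar91,Ding18,DSR19}.
Revising the rates of earlier users to keep them monotone is Kolmogorov's idea
\cite{Kol10}. Representing a minimum of two linear terms by an auxiliary element is
standard for graph cuts; see \cite[Section~3]{NK13}. To our knowledge, the choice
of speeds and the resulting reduction are new.

Section~\ref{sec:CO} states the problem and the one tool that we use.
Section~\ref{sec:Par} proves the main result, Theorem~\ref{thm:main}.
Section~\ref{sec:SO} treats SO.

\section{Communication for Omniscience}\label{sec:CO}

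Let $V=\Set{1,\dotsc,n}$ with $n>1$, and let $V_i=\Set{1,\dotsc,i}$. User $j$
observes independent copies of $\mathsf{Z}_j$. Write $H(X)$ for the entropy of
$(\mathsf{Z}_j\colon j\in X)$ and $H(X|Y)=H(X\cup Y)-H(Y)$. We use only that
$H(\emptyset)=0$ and that $H$ is nondecreasing and \emph{submodular}:
\[ H(X)+H(Y)\ge H(X\cup Y)+H(X\cap Y). \]

\subsection{Minimum Sum-rate Problem}

For a vector $\rv$, put $r(X)=\sum_{j\in X}r_j$. By \cite{CN04}, a vector
$\rv\in\Real^C$ is \emph{achievable} for omniscience in $C\subseteq V$ when
\begin{equation}\label{eq:SW}
  r(X)\ge H(X|C\setminus X),\qquad \forall X\subsetneq C.
\end{equation}
The \emph{minimum sum-rate} $\RCO(C)$ is the least $r(C)$ subject to \eqref{eq:SW},
and a vector attaining it is \emph{optimal}. The problem is to find $\RCO(V)$, an
optimal vector, and the finest partition that attains the maximum in the known
formula
\begin{equation}\label{eq:max}
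  \RCO(V)=\max_{\Pat\in\Pi(V)\colon|\Pat|>1}\
          \sum_{X\in\Pat}\frac{H(V)-H(X)}{|\Pat|-1}.
\end{equation}
Here $\Pi(U)$ is the set of partitions of $U$. We reprove \eqref{eq:max} along the
way.

\subsection{Existing Results}

\subsubsection{Dilworth Truncation and PSP}
For $\alpha\ge0$ and nonempty $X,U\subseteq V$, define
\begin{gather*}
  f_\alpha(X)=\alpha-H(V)+H(X),\qquad
  f_\alpha[\Pat]=\sum_{X\in\Pat}f_\alpha(X),\\
  \hat f_\alpha(U)=\min_{\Pat\in\Pi(U)}f_\alpha[\Pat].
\end{gather*}
The function $\hat f_\alpha$ is the \emph{Dilworth truncation}. Its \emph{base
polyhedron} $B_\alpha(U)$ consists of the $\rv\in\Real^U$ with
$r(U)=\hat f_\alpha(U)$ and $r(X)\le f_\alpha(X)$ for all nonempty $X\subseteq U$.
As $\alpha$ grows, the finest minimizer of $f_\alpha[\Pat]$ runs through a chain of
partitions, the \emph{PSP} of $U$ \cite{Nar91}. We do not assume this fact; it
follows from Proposition~\ref{prop:psp}.

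\subsubsection{Minimum-Norm Base}
Let $h$ be a submodular function on an $m$-element set $N$ with $h(\emptyset)=0$,
and let $\wv\in\Real^N$ be positive. The \emph{minimum-norm base}, or
lexicographically optimal base, of $(h,\wv)$ is the vector $\xv$ that minimizes
$\sum_z x_z^2/w_z$ subject to $x(N)=h(N)$ and $x(Z)\le h(Z)$ for all $Z\subseteq N$.

\begin{lemma}\label{lem:mnb}
(a) \cite{Fuj80} For every real $\alpha$, the smallest minimizer of
$h(Z)-\alpha w(Z)$ is $\Set{z\colon x_z<\alpha w_z}$.

(b) \cite{FI03,Nag07} The vector $\xv$ can be computed in $O(\SFM(m))$ time.
\end{lemma}

Part (a) is proved in Appendix~\ref{app:mnb}. In part (b), $\SFM(m)$ is the running
time of the SFM algorithm on which the computation is built. It is
$O(m^7\gamma+m^8)$ in \cite{FI03} and $O(m^5\gamma+m^6)$ in \cite{Nag07}, where
$\gamma$ is the cost of one function value; see also
\cite[Section~2.2]{NK13}.\footnote{The bound in \cite{DSR19} rests on these same
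parametric algorithms, so $\SFM$ has the same meaning there. Neither proof gives
$O(n)$ calls of an arbitrary SFM routine.}

\section{Parametric Approach}\label{sec:Par}

We first describe the PSP by a growth process. The process serves only in the
proofs, and the algorithm never simulates it.

\subsection{Observations}

Fix a nonempty $U\subseteq V$. The process maintains a partition of $U$ into
\emph{blocks} and a vector $\rv_{\alpha,U}=(r_{\alpha,j}\colon j\in U)$. The
\emph{slack} of a nonempty set $X\subseteq V$ is
\[ g_\alpha(X)=f_\alpha(X)-r_\alpha(X\cap U). \]
At $\alpha=0$ the blocks are the singletons and $r_{0,j}=f_0(\Set{j})$. Then
$\alpha$ increases, under two rules.
\begin{itemize}
\item \emph{Growth.} In each block $C$, the user with the least index, called the
  \emph{leader}, raises its rate at speed $1-(|C|-1)/n$. Every other user raises
  its rate at speed $1/n$.
\item \emph{Merging.} If a union of two or more blocks has slack zero, it replaces
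  those blocks. This is repeated, at the same $\alpha$, until no such union is left.
\end{itemize}
The speeds in a block are positive and add up to one. Slacks are continuous in
$\alpha$ and there are fewer than $|U|$ merges, so the process is defined for all
$\alpha\ge0$. Let $\Q{\alpha}{U}$ be the partition on arrival at $\alpha$, before
any merge at $\alpha$. We say that $X$ \emph{splits} $C$ if
$\emptyset\ne X\cap C\ne C$.

\begin{lemma}\label{lem:slack}
For every $\alpha\ge0$:

(a) $g_\alpha(C)=0$ for all $C\in\Q{\alpha}{U}$;

(b) $g_\alpha(X\cup C)<g_\alpha(X)$ if $X\subseteq V$ splits $C\in\Q{\alpha}{U}$;

(c) $g_\alpha(X)\ge0$ for all nonempty $X\subseteq U$.
\end{lemma}
\begin{IEEEproof}
At $\alpha=0$, (a) holds by definition and (b) is vacuous. All initial rates are
nonpositive, so $r_0(X)\le r_{0,j}\le f_0(X)$ for any $j\in X$, which is (c).

Suppose that the claims hold at $a$. Carry out the merges at $a$, and let
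$\alpha>a$ be no later than the next merge. Each block has slack zero at $a$ and
total speed one, which gives (a). If $X$ splits $C$, then $X\cap C$ has total speed
less than one, so $g_\alpha(X\cap C)>g_a(X\cap C)\ge0$. By submodularity,
\[
  g_\alpha(X\cup C)\le g_\alpha(X)+g_\alpha(C)-g_\alpha(X\cap C)<g_\alpha(X),
\]
which is (b). By (b), enlarging $X\subseteq U$ to the union of the blocks that it
meets does not increase its slack. A single block has slack zero. A union of
several blocks has positive slack just after the merges at $a$, and cannot pass
through zero without causing a merge. This gives (c).
\end{IEEEproof}

\begin{proposition}\label{prop:psp}
(a) $\Q{\alpha}{U}$ is the finest minimizer of $f_\alpha[\Pat]$ over $\Pi(U)$, and
$\rv_{\alpha,U}\in B_\alpha(U)$. Every $\rv\in B_\alpha(U)$ has $r(C)=f_\alpha(C)$
for all $C\in\Q{\alpha}{U}$.

(b) Let $i\in V\setminus U$, and let $S_\alpha$ be the smallest minimizer of
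$g_\alpha(X)$ over $i\in X\subseteq U\cup\Set{i}$. Then
\begin{equation}\label{eq:add}
  \Q{\alpha}{U\cup\Set{i}}=\Set{S_\alpha}\cup
  \Set{C\in\Q{\alpha}{U}\colon C\cap S_\alpha=\emptyset}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
Every partition $\Pat$ of $U$, or of $U\cup\Set{i}$, satisfies
\begin{equation}\label{eq:sum}
  f_\alpha[\Pat]=r_\alpha(U)+\sum_{X\in\Pat}g_\alpha(X).
\end{equation}

(a) By Lemma~\ref{lem:slack}(a) and (c), the minimum over $\Pi(U)$ is
$r_\alpha(U)$, and $\Q{\alpha}{U}$ attains it. Hence
$\rv_{\alpha,U}\in B_\alpha(U)$. The parts of any minimizer have slack zero, so by
Lemma~\ref{lem:slack}(b) and (c) they split no block. Thus $\Q{\alpha}{U}$ refines
every minimizer. For $\rv\in B_\alpha(U)$, the inequalities $r(C)\le f_\alpha(C)$
over all blocks add up to an equality, so each is an equality.

(b) The set $S_\alpha$ exists because $g_\alpha$ is submodular on the sets
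containing $i$. By Lemma~\ref{lem:slack}(b), no minimizer of $g_\alpha$ over these
sets splits a block. So the right side of \eqref{eq:add} is a partition $\Pat^*$.
In \eqref{eq:sum}, the part containing $i$ contributes at least
$g_\alpha(S_\alpha)$ and every other part at least zero, and $\Pat^*$ meets all
these bounds. Any minimizing partition must meet them too. Then its part containing
$i$ includes $S_\alpha$, and none of its parts splits a block. Hence $\Pat^*$ is
the finest minimizer, which is $\Q{\alpha}{U\cup\Set{i}}$ by (a).
\end{IEEEproof}

The process ends with the single block $U$, since $\Set{U}$ is the only minimizer
when $\alpha>H(V)$. Optimal rates can be read off at each merge.

\begin{lemma}\label{lem:rate}
Let $C$ be a nonsingleton block of some $\Q{\alpha}{U}$, and let $\alpha_C$ be the
value at which it is formed. For every $\rv\in B_{\alpha_C}(U)$, the restriction of
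$\rv$ to $C$ is optimal for omniscience in $C$, and
\begin{equation}\label{eq:RC}
  \RCO(C)=r(C)=f_{\alpha_C}(C).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Put $a=\alpha_C$. The set $C$ has slack zero at $a$, and it is the union of
$k\ge2$ blocks $C_1,\dotsc,C_k$ of $\Q{a}{U}$. By Proposition~\ref{prop:psp}(a),
$r(C_l)=f_a(C_l)=r_a(C_l)$ for all $l$, and so $r(C)=r_a(C)=f_a(C)$. For
$X\subsetneq C$,
\begin{align*}
  r(X)&=f_a(C)-r(C\setminus X)\\
      &\ge f_a(C)-f_a(C\setminus X)=H(X|C\setminus X),
\end{align*}
with equality if $X=C\setminus C_l$. So $\rv$ is achievable. For any achievable
$\rv'$, adding the $k$ inequalities $r'(C\setminus C_l)\ge r(C\setminus C_l)$ gives
$(k-1)r'(C)\ge(k-1)r(C)$.
\end{IEEEproof}

\begin{example}\label{ex:main}
We use the five users of \cite[Example~1]{DSR19}. Out of ten independent fair bits
$a,\dotsc,j$, they observe $abcdfgij$, $abcfij$, $efhi$, $bcej$ and $bcdhi$,
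respectively. For $U=V$ the process runs as follows.
\[
\begin{array}{c|c|c}
  \alpha & \rv_{\alpha,V} & \text{block formed}\\ \hline
  0   & (-2,-4,-6,-6,-5)        & \\
  4   & (2,0,-2,-2,-1)          & \Set{1,2}\\
  6   & (3.6,0.4,0,0,1)         & \Set{1,2,5}\\
  6.5 & (3.9,0.5,0.5,0.5,1.1)   & V
\end{array}
\]
So $\RCO(V)=6.5$, and the last vector is optimal.
\end{example}

\subsection{Strong Map Property}

The algorithm below does not need the strong map property, but the property is now
immediate.

\begin{theorem}\label{thm:strong}
Let $U=V_{i-1}$ and $0\le\alpha<\alpha'$. For $i\in X\subsetneq Y\subseteq V_i$,
\[ g_\alpha(Y)-g_\alpha(X)>g_{\alpha'}(Y)-g_{\alpha'}(X). \]
\end{theorem}
\begin{IEEEproof}
The left side minus the right side is
$r_{\alpha'}(Y\setminus X)-r_\alpha(Y\setminus X)$, and all speeds are positive.
\end{IEEEproof}

This contains \cite[Theorem~1]{DSR19}. There the slack is formed with another
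vector of $B_\alpha(U)$, and is minimized only over sets made of $i$ and whole
blocks. By Proposition~\ref{prop:psp}(a), the choice of vector does not affect the
slack of such sets. A rate assigned to $i$ cancels in the differences.

\subsection{Parametric Method}

Let $U=V_{i-1}$, and suppose that the PSP of $U$ is known. By \eqref{eq:add}, it
remains to find $S_\alpha$ for all $\alpha$.

A user that is not a leader never becomes one. The speed of a leader falls as its
block grows, and is never below $1/n$. So speeds only drop, and each drop happens
to the leader of a block that has just been merged into a larger one. The blocks
form a tree with $|U|$ leaves in which every inner node has at least two children.
Hence the set $E$ of all drops has at most $2|U|-2$ elements.

Say that the drop $e\in E$ lowers the speed of user $j_e$ by $w_e>0$ at
$\alpha=t_e\ge0$. Let $w_j>0$ be the final speed of $j\in U$. All these numbers can
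be read from the PSP of $U$. Integrating the speeds gives
\begin{equation}\label{eq:rate}
  r_{\alpha,j}=r_{0,j}+\alpha w_j+\sum_{e\colon j_e=j}w_e\min\Set{\alpha,t_e}.
\end{equation}
We now treat the drops as extra elements. For $X\subseteq U$ and $Y\subseteq E$,
define
\begin{equation}\label{eq:h}
  h(X\sqcup Y)=H(X|\Set{i})-r_0(X)+\sum_{e\in Y\colon j_e\notin X}w_et_e .
\end{equation}
The last sum is the cut function of the arcs $e\to j_e$ with capacities
$w_et_e\ge0$. So $h$ is submodular on $U\sqcup E$, and $h(\emptyset)=0$. Note that
$h$ does not depend on $\alpha$.

\begin{lemma}\label{lem:key}
Let $\xv$ be the minimum-norm base of $(h,\wv)$. For all $\alpha\ge0$,
\begin{equation}\label{eq:S}
  S_\alpha=\Set{i}\cup\Set{j\in U\colon x_j<\alpha w_j}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Fix $X$ and minimize $h(X\sqcup Y)-\alpha w(X\sqcup Y)$ over $Y$. Each $e$ can be
decided separately. If $j_e\notin X$, its best contribution is
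$c_e=\min\Set{0,w_e(t_e-\alpha)}$. If $j_e\in X$, its best contribution is
$-\alpha w_e=c_e-w_e\min\Set{\alpha,t_e}$. By \eqref{eq:rate}, the minimum over $Y$
is therefore
\[ H(X|\Set{i})-r_\alpha(X)+\sum_{e\in E}c_e . \]
This differs from $g_\alpha(X\cup\Set{i})$ by a term that does not depend on $X$.
So the sets $X$ that minimize $g_\alpha(X\cup\Set{i})$ are exactly the
intersections of $U$ with the minimizers of $h-\alpha w$. The smallest one is given
by Lemma~\ref{lem:mnb}(a).
\end{IEEEproof}

\begin{algorithm}[t]
\small
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{$V$ and $H$}
\Output{$\Q{\alpha}{V_i}$ and $\rv_{\alpha,V_i}$ for all $i$ and all $\alpha\ge0$}
$\Q{\alpha}{V_1}\leftarrow\Set{\Set{1}}$ for all $\alpha$\;
\For{$i=2$ \KwTo $n$}{
  read the drops $E$ and the weights $\wv$ from the PSP of $V_{i-1}$\;
  $\xv\leftarrow$ the minimum-norm base of $(h,\wv)$, with $h$ in \eqref{eq:h}\;
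  form $\Q{\alpha}{V_i}$ for all $\alpha$ by \eqref{eq:S} and \eqref{eq:add}\;
}
return each PSP, with its rate vector \eqref{eq:rate}\;
\caption{PSP by Minimum-Norm Bases}\label{algo:main}
\end{algorithm}

Lemma~\ref{lem:key} leads to Algorithm~\ref{algo:main}.

\begin{example}
Take $i=3$ in Example~\ref{ex:main}. Users $1$ and $2$ merge at $\alpha=4$, where
their speeds fall from $1$ to $0.8$ and $0.2$. Call these drops $e$ and $e'$. On
$(1,2,e,e')$ we have
\[ \wv=(0.8,0.2,0.2,0.8),\qquad \xv=(6.4,1.6,0.8,3.2). \]
Since $x_1/w_1=x_2/w_2=8$, the set $S_\alpha$ is $\Set{3}$ for $\alpha\le8$ and
$\Set{1,2,3}$ afterwards. The ratios $(x_j/w_j\colon j\in U)$ are $(7,7,7)$ for
$i=4$ and $(6,6,6.5,6.5)$ for $i=5$. These are the critical points found by
recursive search in \cite{DSR19}.
\end{example}

\subsection{Complexity}

\begin{theorem}\label{thm:main}
Algorithm~\ref{algo:main} computes $n-1$ minimum-norm bases, each on fewer than
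$3n$ elements, and runs in $O(n\cdot\SFM(n))$ time. For every $i$ and all
$\alpha\ge0$, it returns the finest minimizer $\Q{\alpha}{V_i}$ of $f_\alpha[\Pat]$
over $\Pi(V_i)$ and a vector $\rv_{\alpha,V_i}\in B_\alpha(V_i)$. If $a$ is the
value at which $\Q{\alpha}{V}$ merges into $\Set{V}$, then $\RCO(V)=a$, the vector
$\rv_{a,V}$ is optimal, and $\Q{a}{V}$ is the finest maximizer in \eqref{eq:max}.
\end{theorem}
\begin{IEEEproof}
The output is correct by Proposition~\ref{prop:psp}, Lemma~\ref{lem:key} and
induction on $i$. Lemma~\ref{lem:rate} with $C=V$ shows that $\RCO(V)=f_a(V)=a$ and
that $\rv_{a,V}$ is optimal. Let $\varphi(\Pat)$ be the objective in
\eqref{eq:max}. For $|\Pat|>1$,
\[ f_a[\Pat]-f_a(V)=(|\Pat|-1)\big(a-\varphi(\Pat)\big). \]
Since $f_a(V)=r_a(V)=\hat f_a(V)$, we get $\varphi(\Pat)\le a$, with equality
exactly when $\Pat$ minimizes $f_a[\cdot]$. The finest minimizer is $\Q{a}{V}$,
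which has more than one block.

In each iteration $|U|+|E|<3n$, and a value of $h$ costs one new value of $H$ and
$O(n)$ operations. By Lemma~\ref{lem:mnb}(b), $\xv$ is found in
$O(\SFM(3n))=O(\SFM(n))$ time. The partition \eqref{eq:add} can change only at a
merge value of $U$ or at a ratio $x_j/w_j$. It is therefore stored as a list of
$O(n)$ partitions, one for each interval, and all the remaining work in the
iteration takes $O(n^2)$ operations.
\end{IEEEproof}

Lemma~\ref{lem:mnb}(b) concerns one fixed set function and says nothing about
partitions. The saving of a factor $n$ comes from Lemma~\ref{lem:key}, which needs
only one such function per user. The proof in \cite{DSR19} also draws on the
correctness of coordinate saturation, the structure theory of the PSP, the theory
of strong map sequences, and a recursive search over functions whose domains change
with $\alpha$. None of these has been assumed here.

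As in \cite{DSR19}, the users can be processed as they arrive, with user $i$
passing the PSP of $V_i$ to user $i+1$. Lemma~\ref{lem:rate} with $C=V_i$ solves
the minimum sum-rate problem in $V_i$ along the way.

\section{Successive Omniscience}\label{sec:SO}

By the characterization in \cite[Theorem~4.2]{ChanSO}, which may be taken as the
definition, a nonsingleton $C\subsetneq V$ is complementary if and only if
\begin{equation}\label{eq:comp}
  H(V)-H(C)+\RCO(C)\le\RCO(V).
\end{equation}
By \eqref{eq:RC}, the left side is $\alpha_C$ whenever $C$ is a block. This gives
\cite[Theorem~2]{DSR19}, for any vector of the base polyhedron. The details are in
Appendix~\ref{app:SO}.

\begin{theorem}\label{thm:SO}
Let $0\le\alphaU\le\RCO(V)$; by \eqref{eq:max}, one may take
$\alphaU=\sum_{j\in V}\frac{H(V)-H(\Set{j})}{n-1}$. Let $C\in\Q{\alphaU}{V_i}$ with
$|C|>1$. Then $f_{\alphaU}(C)=\hat f_{\alphaU}(C)$, and $C$ is complementary.
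Moreover,
\[ \alpha_C=\min\Set{\alpha\colon f_\alpha(C)=\hat f_\alpha(C)}, \]
and every vector of $B_{\alpha_C}(V_i)$ restricts to an optimal vector for
omniscience in $C$.
\end{theorem}

Algorithm~\ref{algo:main} provides $C$, $\alpha_C$ and $\rv_{\alpha_C,V_i}$, so
they too are obtained in $O(n\cdot\SFM(n))$ time.

\begin{example}
In Example~\ref{ex:main}, the bound above is $\alphaU=5.75$. It selects $\Set{1,2}$
with the rates $(2,0)$. The bound $6.25$ selects $\Set{1,2,5}$ with the rates
$(3.6,0.4,1)$. Each user's rate only grows from one of these stages to the next,
and then to the optimal vector for $V$.
\end{example}

\section{Conclusion}

We reproved the $O(|V|\cdot\SFM(|V|))$ bound for CO and SO from a rate vector that
is increasing and concave in $\alpha$ and has few changes of slope. The proof
reduces the PSP to $|V|-1$ minimum-norm bases, so any faster algorithm for that
problem carries over directly. We leave open whether $O(|V|)$ calls of an arbitrary
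SFM routine suffice.

\appendices

\section{Proof of Lemma~\ref{lem:mnb}(a)}\label{app:mnb}

Call $Z$ \emph{tight} if $x(Z)=h(Z)$. The sets $\emptyset$ and $N$ are tight, and
submodularity makes unions and intersections of tight sets tight. Let
$L=\Set{z\colon x_z<\alpha w_z}$. For $y\in L$ and $z\notin L$, some tight set
$T_{yz}$ contains $y$ but not $z$. Otherwise, moving a small amount from $x_z$ to
$x_y$ would keep the constraints and lower the objective, because
$x_y/w_y<x_z/w_z$. So $L=\bigcup_{y\in L}\bigcap_{z\notin L}T_{yz}$ is tight. For
every $Z\subseteq N$,
\begin{align*}
  h(Z)-\alpha w(Z)&\ge x(Z)-\alpha w(Z)\\
                  &\ge x(L)-\alpha w(L)=h(L)-\alpha w(L),
\end{align*}
and the second inequality is strict unless $L\subseteq Z$. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:SO}}\label{app:SO}

Put $a=\alpha_C$. Since $C\in\Q{\alphaU}{V_i}$, we have $a<\alphaU\le\RCO(V)$. By
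\eqref{eq:RC}, this gives \eqref{eq:comp} with strict inequality. In particular
$C\ne V$, and $C$ is complementary.

For $\Pat\in\Pi(C)$, the difference $f_\alpha[\Pat]-f_\alpha(C)$ is affine in
$\alpha$ with slope $|\Pat|-1$. At $\alpha=a$ it is nonnegative, because
$f_a(C)=r_a(C)\le f_a[\Pat]$. It is zero at $a$ for the partition
$\Set{C_1,\dotsc,C_k}$ in the proof of Lemma~\ref{lem:rate}, where $k\ge2$. Hence
$f_\alpha(C)=\hat f_\alpha(C)$ if and only if $\alpha\ge a$, which includes
$\alpha=\alphaU$. The last claim is Lemma~\ref{lem:rate}. \hfill\IEEEQED

\end{document}
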